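\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\title{Classification over a predicate: generic stability over arbitrary sets and the range of stable amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}
\newenvironment{proof}{\noindent{\em Proof:}}{\hspace*{\fill}$\rule{1.2ex}{1.4ex}$\medskip}
\newenvironment{de}{\begin{definition}\rm}{\end{definition}}
\newenvironment{re}{\begin{remark}\rm}{\end{remark}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lam}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\tp}{\operatorname{tp}}
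\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\ls}{\le_*}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a first order theory whose models are stable over a monadic predicate $P$. We show that every type over every set is generically stable over a canonical base co-analysable in $P$, and obtain a symmetric independence relation on all sets. We then show that independent systems of models with a common $P$-part are stable, in every dimension. It follows that models of any cardinality can be amalgamated without enlarging $P$, provided that their $P$-part is $\lam$-compact and has size at most $\lam^+$, for some $\lam\ge|T|$. For countable $T$ this covers every $P$-part of size at most $\aleph_1$, and we give a counterexample in $\aleph_2$.
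\end{abstract}

\section{Introduction}

In a stable theory, every type over an algebraically closed set is definable and stationary, and forking is symmetric over every base. If the theory is countable, models can also be amalgamated without adding points to a definable set that neither of them enlarges \cite{Lac,Sh:c}. Classification over a predicate, begun in \cite{PiSh,Sh234}, seeks a similar theory when a predicate $P$ may be arbitrarily complicated and only the structure above $P$ is measured.

Call $T$ \emph{stable over $P$} if, whenever $M\prec N$ are models with $P^M=P^N$, every type over $M$ realized in $N$ is definable.

\underline{Problem}: How much of stability theory follows from this assumption alone?

Shelah and Usvyatsov \cite{SU19} study the question for stably embedded $P$. They prove that types \emph{over models} which are \emph{orthogonal to $P$} satisfy symmetry and are generically stable (Theorem 9.9 and Corollary 9.13 there). They also prove stable amalgamation for models \emph{of cardinality $\lam$} whose common $P$-part is \emph{saturated of cardinality $\lam$} (Theorem 9.1).

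Later work obtains models with a prescribed $P$-part from stronger hypotheses. Usvyatsov \cite{Us25,Us26} assumes that all complete sets are stable, and Shelah and Usvyatsov \cite{SU25} assume $n$-stability for every $n<\omega$. Stability of models is only the first level of this hierarchy, and it does not imply the stability of all complete sets \cite{Pil26}.

Here we keep the weakest hypothesis and remove the restrictions from the conclusions. We do not assume that $P$ is stably embedded. Call a formula \emph{$P$-bounded} if it gains no solutions in elementary extensions that preserve $P$, and let $\cl(A)$ be the set of imaginaries satisfying a $P$-bounded formula over $A$. For countable theories, $P$-boundedness is the co-analysability of Herwig, Hrushovski and Macpherson \cite{HeHM}.

\begin{theorem}\label{A}
$T$ is stable over $P$ if and only if, for every set $A$ and every tuple $a$, the type of $a$ over $\dcl(Aa)\cap\cl(A)$ extends to a generically stable global type which is definable over that set.

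In this case there is a unique such extension that is orthogonal to $P$ and is realized by $a$ over all of $\cl(A)$. These extensions define a symmetric and transitive independence relation on arbitrary sets.
\end{theorem}

If $A$ is a model and $\tp(a/A)$ is orthogonal to $P$, then $\dcl(Aa)\cap\cl(A)=A$, and we recover the results of \cite{SU19} on symmetry and generic stability. If $P$ is finite, then $\cl=\acl^{eq}$, and we recover ordinary forking in stable theories.

A model $M$ is \emph{$\lam$-compact in $P$} if any set of fewer than $\lam$ formulas over $M$ with a solution in $P$ has a solution in $P^M$. Every model is $\aleph_0$-compact in $P$. For stably embedded $P$ and $\lam>|T|$, the condition says that the structure induced on $P^M$ is $\lam$-saturated.

\begin{theorem}\label{B}
Let $T$ be stable over $P$ and let $\lam\ge|T|$. Let $M_0\prec M_1,M_2$ be models, of any cardinalities, with the same $P$-part $Q$. If $M_0$ is $\lam$-compact in $P$ and $|Q|\le\lam^+$, then $M_1$ and $M_2$ embed elementarily over $M_0$, with independent images, in a model whose $P$-part is $Q$.
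\end{theorem}

The main step is that independent systems of models with a \emph{fixed} $P$-part are stable in every dimension (Theorem \ref{th:systems} and Corollary \ref{co:stable}). In the systems of \cite{SU25} the $P$-part varies, and stability is a separate hypothesis in each dimension. As a consequence we extend the two-cardinal theorem for stable theories to countable theories that are stable over $P$ (Corollary \ref{co:two}).

One would like to drop the bound on $|Q|$ as well. This is impossible, however saturated $Q$ is.

\begin{theorem}\label{C}
There is a countable theory $T$, stable over a stably embedded predicate $P$, with the following property. For every regular $\lam$ there are models $M_0\prec M_1,M_2$ with the same $P$-part $Q$, such that $M_0$ is $\lam$-compact in $P$, $|Q|\le\lam^{++}+\lam^{<\lam}$, and $M_1,M_2$ have no amalgam over $M_0$ with $P$-part $Q$.
\end{theorem}

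So the bound $\lam^+$ in Theorem \ref{B} is optimal for every regular $\lam$ with $\lam^{<\lam}\le\lam^{++}$. In particular, for countable theories stable amalgamation always holds when $|Q|\le\aleph_1$, and can fail when $|Q|=\aleph_2$. All three theorems are proved in ZFC.

Several ideas come from elsewhere. Theorem \ref{A} is modelled on the stable domination of types over the value group \cite{HaHM}, and we treat a space of definable types as a type-definable set in the manner of \cite{HL}. Independent systems, their retraction property and the induction on cardinality are due to Shelah \cite[Chapter XII]{Sh:c}, \cite{Sh234}. The idea that higher amalgamation can be obtained for free, by moving a configuration into a face of the system, comes from the work of Bays, Hart, Hyttinen, Kes\"al\"a and Kirby on quasiminimal classes \cite{BHHKK}. The counterexample uses Kuratowski's free set argument \cite{Kur}, and reflects the fact that large Boolean rings have large global dimension \cite{Pie}.

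\medskip

Sections 2 and 3 treat types orthogonal to $P$ over models. In Section 4 we introduce the closure and a rank, and extend generic stability to all types. Section 5 develops independence and completes the proof of Theorem \ref{A}. Section 6 proves the stability of systems, Section 7 deduces Theorem \ref{B}, and Section 8 proves Theorem \ref{C}.

\section{Complete sets and types orthogonal to $P$}

\begin{conv}
$T$ is a complete theory with a monadic predicate $P$, and $\cC$ is the monster model of $T^{eq}$. Models, sets and tuples are small and may contain imaginaries; the exceptions are definable sets and the closures $\cl(A)$. Tuples may be infinite unless they occur in a formula. We write $P^A=A\cap P$.
\end{conv}

\begin{de}
We write $A\ls B$ if $A\subseteq B$ and every formula over $B$ that has a solution in $P$ (a finite tuple of elements of $P$) has one in $P^A$. A set $A$ is \emph{complete} if $A\ls A$. The type $\tp(b/A)$ is a \emph{$*$-type} if $A\ls Ab$. The property of being $\lam$-compact in $P$ is defined for sets just as for models.
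\end{de}

The relation $\ls$ is transitive. If $A\ls B$, then $P^A=P^B$, and $A'\ls B'$ whenever $P^A\subseteq A'\subseteq B'\subseteq\dcl(B)$. For models $M\prec N$, the relation $M\ls N$ just says that $P^M=P^N$.

We regard a set $A$ as a structure with a relation for the trace of each formula of $T$. When appropriate, we add constants, predicates for specified subsets, and the traces of formulas involving a specified tuple $b$. The notation $A\prec A'$ refers to this structure. Any elementary extension of $A$ can be placed in $\cC$ over $Ab$ so that its relations are again the traces of the corresponding formulas. The conditions ``$A$ is complete'' and ``$A\ls Ab$'' are expressed by sets of first order sentences about $A$.

The next lemma is a form of the omitting types theorem; compare \cite[Proposition 4.13]{SU19}.

\begin{lem}\label{le:omit}
Let $A$ be complete.
\begin{enumerate}
\item Suppose that $\lam\ge|T|$, that the structure on $A$ has a language of size at most $\lam$, and that $A$ is $\lam$-compact in $P$. Then every $A_0\subseteq A$ of size at most $\lam$ is contained in some $A_1\prec A$ such that $A_1\ls N$ for a model $N$ of size at most $\lam$.
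\item There are $A'\succ A$ and a model $N$ with $A'\ls N$.
\item If $M$ is a model, $b$ is finite and $M\ls Mb$, then there are models $M'\ls N$ with $b\in N$ and $M\prec M'$ in the structure with parameter $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix Skolem functions for $A$, and take $\lam$ variables of each sort. We build an increasing continuous chain $\langle\pi_\alpha:\alpha<\lam\rangle$ of consistent sets of formulas over $A$, adding at most one formula at each step. To \emph{assign} a variable $x$ to $a\in A$ is to add the formula $x=a$. Each of the following tasks is attended to cofinally often:
\begin{itemize}
\item for a given formula in the variables, add a Henkin axiom with a fresh witness;
\item assign a fresh variable to a given element of $A_0$;
\item given a Skolem function and a tuple of variables, if these have all been assigned, assign a fresh variable to the value of the function;
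\item given a variable $x$, if $\pi_\alpha\cup\{P(x)\}$ is consistent, assign $x$ to an element of $P^A$.
\end{itemize}
The last task can be met because the projection of $\pi_\alpha\cup\{P(x)\}$ to $x$ is given by fewer than $\lam$ formulas over $A$. A realization of the union enumerates a model $N$. The assigned elements form $A_1\prec A$, and $P^N\subseteq A_1\subseteq N$.

(ii) The requirements on $A'$ and $N$ form a first order theory. Each countable part of it has a model, by (i) with $\lam=\aleph_0$ applied to countable reducts of $T$ and $A$.

(iii) Apply (ii) to $Mb$, with a predicate for $M$ and constants for $b$.
\end{proof}

From now until the end of Section 7 we assume:

\begin{hyp}\label{hyp}
$T$ is stable over $P$: if $M\ls N$ are models, then every type over $M$ realized in $N$ is definable.
\end{hyp}

It is enough to check this for real tuples.

\begin{lem}\label{le:uniform}
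For each $\ph(x,y)$ there is a formula $d_\ph(y,u_\ph)$, in which distinct values of $u_\ph$ define distinct sets, such that the $\ph$-part of every $*$-type over a model $M$ is defined by $d_\ph(y,c)$ for some $c\in M$.
\end{lem}

\begin{proof}
The triples $(N,M,b)$ with $M\ls N$ and $b\in N$ form an elementary class. By compactness, finitely many formulas suffice to define $\tp_\ph(b/M)$ in all of them. Combine these into one formula and pass to canonical parameters. The conclusion extends to all $*$-types over models by Lemma \ref{le:omit}(iii).
\end{proof}

\begin{re}
In \cite{SU19} a complete set $A$ is called \emph{stable} if every $A'\equiv A$ carries at most $|A'|^{|T|}$ $*$-types in finitely many variables, and Hypothesis 2 says that all models are stable. Under the standing assumptions of that paper, this is equivalent to Hypothesis \ref{hyp}. One direction is \cite[Corollary 5.8]{SU19}, and the other follows from Lemma \ref{le:uniform} by counting definitions.
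\end{re}

\begin{de}
$S_*(\cC)$ is the set of definable global types $p$ (in given variables) that are \emph{orthogonal to $P$}: whenever $(\exists z\in P)\psi(x,z)$ is in $p$, so is $\psi(x,e)$ for some $e$ in $P$. These are exactly the definable extensions of the $*$-types over models. We write $\Cb_\ph(p)$ for the value of $u_\ph$ that defines the $\ph$-part of $p$, and $\Cb(p)=\langle\Cb_\ph(p)\rangle_\ph$.
\end{de}

That a tuple $\langle u_\ph\rangle_\ph$ defines a complete consistent type orthogonal to $P$ is expressed by a set of formulas in the $u_\ph$. Thus $p\mapsto\Cb(p)$ identifies $S_*(\cC)$ with a type-definable set. The conditions ``$p$ contains the formula $\chi$'' and ``$p$ is not realized in $\cC$'' (for finite $x$) are relatively definable. Whenever we apply \emph{compactness} in $S_*(\cC)$, we mean this identification.

\section{From definability to generic stability}

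The following is the generic stability theorem of \cite{SU19}, in the sense of \cite{PT}. We include a short proof, since we have not assumed that $P$ is stably embedded.

\begin{theorem}\label{th:gs}
Every $p\in S_*(\cC)$ is generically stable. That is, for each $\ph(x,y)$ there is $K<\omega$ such that, for any Morley sequence $\langle a_i\rangle$ of $p$ over $\Cb(p)$ and any $b$, the equivalence $\models\ph(a_i,b)\Leftrightarrow\ph(x,b)\in p$ fails for at most $K$ indices $i$.
\end{theorem}

\begin{proof}
We may assume that $x$ is finite. Consider a model $N$ with predicates for models $M_0\ls M_1\ls\dots\ls N$, and constants for $\Cb(p)\subseteq M_0$ and for tuples $a_i\in M_{i+1}$ realizing $p|M_i$. These requirements are first order, because $p$ is definable. Any finite initial part of such a chain exists, by repeated use of Lemma \ref{le:omit}(ii). So there is such a structure, and we take it $|T|^+$-saturated. Let $M=\bigcup_iM_i$. Then $M\ls N$.

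Let $m\in N$ and let $\psi(x,y,z)$ be a formula. The trace of $\psi(x,m,z)$ on $M$ is definable over some $M_k$. The $a_i$ with $i\ge k$ have the same type over $M_k$, and $P^N\subseteq M_k$. So for $e$ in $P^N$ (possibly the empty tuple), the truth value of $\psi(a_i,m,e)$ does not depend on $i\ge k$. It follows that $r=\lim_i\tp(a_i/N)$ exists and is a $*$-type. Hence $r$ is definable.

As $r$ is finitely satisfiable in $I=\{a_i:i<\omega\}$, it does not split over $I$. By the saturation of $N$, its definitions are therefore over $I\subseteq M$. Since $r$ and $p$ agree on the model $M$, we get $r=p|N$.

If there were no bound $K$, indiscernibility and saturation would give $b\in N$ such that $\ph(a_i,b)$ disagrees with $p$ for all $i$. This contradicts $r=p|N$.
\end{proof}

\begin{co}\label{co:gs}
Let $p,q\in S_*(\cC)$.
\begin{enumerate}
\item For each $\ph$ there is $K$ such that $\Cb_\ph(p)$ satisfies
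\[ \eta(u):=\exists x_0\dots x_K\,\forall y\,\Big(d_\ph(y,u)\to\bigvee_{k\le K}\ph(x_k,y)\Big). \]
Hence $p$ is finitely satisfiable in every model containing $\Cb(p)$.
\item If $B\supseteq\Cb(p)\cup\Cb(q)$, $a\models p|B$ and $b\models q|Ba$, then $a\models p|Bb$.
\end{enumerate}
\end{co}

\begin{proof}
For (i), use $K+1$ terms of a Morley sequence. In (ii) the type of $ab$ over $B$ is determined, so we may enlarge $B$ to a model. If $\ph(a,b)$ disagreed with the definition of $p$, then by (i) for $q$ the same would happen for some $b'\in B$.
\end{proof}

\section{Closure and rank}

\begin{de}
A formula $D(x)$ with parameters is \emph{$P$-bounded} if $D(N)\subseteq M$ whenever $M\ls N$ are models and $M$ contains the parameters. The \emph{closure} $\cl(A)$ is the set of elements of $\cC$ that satisfy a $P$-bounded formula over $A$.
\end{de}

Finite sets, $P$ itself, and finite products of $P$-bounded sets are $P$-bounded. So $P\cup\acl(A)\subseteq\cl(A)$, and every finite tuple from $\cl(A)$ satisfies a $P$-bounded formula over $A$.

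\begin{lem}\label{le:cl}
\begin{enumerate}
\item $D$ is $P$-bounded if and only if every $p\in S_*(\cC)$ containing $D$ is realized. If $D$ is not $P$-bounded, this is witnessed by models $M\ls N$ with $M$ containing any given set.
\item If $M$ is a model, $M\ls Mc$ and $c\in\cl(M)$, then $c\in M$.
\item If $p\in S_*(\cC)$, $\Cb(p)\subseteq B$ and $a\models p|B$, then $a\models p|\cl(B)$. If moreover $B$ is complete, then $B\ls Ba$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $M\ls N$ and $b\in D(N)\setminus M$, the definable extension of $\tp(b/M)$ is not realized. Conversely, suppose that $p\ni D$ is not realized. Take a model $M$ containing $\Cb(p)$, the parameters of $D$ and the given set, and apply Lemma \ref{le:omit}(iii) to a realization of $p|M$.

(ii) By (i), the definable extension of $\tp(c/M)$ is realized.

(iii) Let $D(y)$ be $P$-bounded and over $B$, and consider the formula over $B$
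\[ \forall y\,\big(D(y)\to[\ph(x,y)\leftrightarrow d_\ph(y,\Cb_\ph(p))]\big). \]
By Lemma \ref{le:omit}(iii) there are models $M'\ls N$ with $B\subseteq M'$, and $b\in N$ realizing $p|M'$. Since $D(N)\subseteq M'$, the tuple $b$ satisfies this formula. So the formula is in $p$, and holds of $a$. This proves the first assertion. As $P\subseteq\cl(B)$, every formula over $Ba$ now agrees on $P$ with a formula over $B$, which gives the second.
\end{proof}

\begin{de}
Fix $\ph(x,y)$ and work with types in the finite tuple $x$. Let $Z^\ph_0=S_*(\cC)$. Let $Z^\ph_{n+1}$ be the set of $p\in S_*(\cC)$ such that every formula of $p$ belongs to two members of $Z^\ph_n$ with different $\ph$-parts.
\end{de}

\begin{lem}\label{le:rank}
The sets $Z^\ph_n$ decrease and are type-definable over $\emptyset$, and $Z^\ph_n=\emptyset$ for some $n$.
\end{lem}

\begin{proof}
They decrease by induction on $n$. A canonical base $u$ is in $Z^\ph_{n+1}$ if and only if, for each $\chi(x,y)$ and all $y$ with $d_\chi(y,u_\chi)$, there are $u',u''\in Z^\ph_n$ with
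\[ u'_\ph\neq u''_\ph,\qquad d_\chi(y,u'_\chi),\qquad d_\chi(y,u''_\chi). \]
Type-definable conditions are closed under quantification, so type-definability follows by induction.

Suppose that $Z=\bigcap_nZ^\ph_n$ is nonempty. By compactness, for $p\in Z$ and any model $M$, the type $p|M$ has two extensions in $Z$ with different $\ph$-parts. So we can choose $p_j\in Z$ and increasing models $M_j\supseteq\Cb(p_j)$, for $j<\omega$, such that $p_{j+1}\supseteq p_j|M_j$ and $\Cb_\ph(p_{j+1})\ne\Cb_\ph(p_j)$. The union of the types $p_j|M_j$ is a $*$-type over the model $\bigcup_jM_j$. Its $\ph$-part is therefore defined by some $d_\ph(y,c)$, with $c$ in some $M_j$. Then $\Cb_\ph(p_j)=c=\Cb_\ph(p_{j+1})$, a contradiction. So $Z$ is empty, and compactness finishes the proof.
\end{proof}

\begin{theorem}\label{th:dec}\underline{(Generic stability over arbitrary sets).}
For every set $A$ and tuple $a$ there is a unique $p\in S_*(\cC)$ such that $\Cb(p)\subseteq\cl(A)$ and $a\models p|\cl(A)$. Moreover, $\Cb(p)\subseteq\dcl(Aa)$.
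\end{theorem}

\begin{proof}
Assume first that $a$ is finite.

\emph{Existence.} Some member of $S_*(\cC)$ extends $\tp(a/A)$, for instance $\tp(a/\cC)$. Well-order the formulas $\ph(x,y)$. Choose the numbers $n_\ph$ one after another, each as large as possible subject to the condition that some extension of $\tp(a/A)$ lies in $Z^\psi_{n_\psi}$ for all $\psi\le\ph$. This is possible by Lemma \ref{le:rank} and compactness. Let $p\supseteq\tp(a/A)$ lie in every $Z^\ph_{n_\ph}$, and let $c=\Cb(p)$. We claim that $c\subseteq\cl(A)$.

Suppose that $c_\ph\notin\cl(A)$. For each $\chi(u)\in\tp(c/A)$, the projection of $\chi$ to the coordinate $u_\ph$ is not $P$-bounded. So there are models $M\ls N$ containing $A$, and a solution of $\chi$ in $N$ whose coordinate $u_\ph$ is outside $M$. Its type over $M$ is a $*$-type. By compactness there is $q(u)\in S_*(\cC)$ extending $\tp(c/A)$ whose restriction to $u_\ph$ is not realized. Define $r(x)$ by
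\[ \psi(x,b)\in r\iff d_\psi(b,u_\psi)\in q. \]

For $c'\equiv_Ac$, let $p_{c'}$ be the conjugate of $p$ with canonical base $c'$. If $B\supseteq A$ and $c'\models q|B$, then $r|B=p_{c'}|B$. Hence $r$ is a complete type extending $\tp(a/A)$. It is definable because $q$ is. It is also orthogonal to $P$. Indeed, suppose that $(\exists z\in P)\psi(x,b,z)\in r$. Since each $p_{c'}$ is orthogonal to $P$, we have $(\exists z\in P)d_\psi(b,z,u_\psi)\in q$. Since $q$ is orthogonal to $P$, we get $d_\psi(b,e,u_\psi)\in q$ for some $e$ in $P$, and so $\psi(x,b,e)\in r$.

Every formula of $r$ belongs to a conjugate of $p$. By the definition of the sets $Z^\psi_n$, it follows that $r\in Z^\psi_{n_\psi}$ for all $\psi$. Furthermore, a formula of $r$ over $B\supseteq A$ belongs to both $p_{c'}$ and $p_{c''}$, where $c'\models q|B$ and $c''\models q|Bc'$. These two types have different $\ph$-parts. So $r\in Z^\ph_{n_\ph+1}$, contrary to the choice of $n_\ph$. This proves the claim.

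After conjugating $p$ over $A$, we may assume that $a\models p|Ac$. Then $a\models p|\cl(A)$ by Lemma \ref{le:cl}(iii).

\emph{Uniqueness.} Let $p$ and $p'$ both be as required, and let $b$ be finite. Let $q$ be a type given by the existence part for $b$ over $A$, and put $B=\Cb(p)\cup\Cb(p')\cup\Cb(q)\subseteq\cl(A)$. Then $b\models q|B$ and $p|B=p'|B$. If $a_1\models p|Bb$, then $b\models q|Ba_1$ by Corollary \ref{co:gs}(ii). So $\ph(x,b)\in p$ if and only if $\ph(a_1,y)\in q$. The latter condition depends only on $\tp(a_1/B)=p|B$. The same applies to $p'$, and hence $p=p'$.

An automorphism fixing $Aa$ preserves $\cl(A)$ as a set, and so fixes $p$. Thus $\Cb(p)\subseteq\dcl(Aa)$. Finally, if $a$ is infinite, uniqueness shows that the types attached to its finite subtuples are compatible, and we take their union.
\end{proof}

\section{Independence over arbitrary sets}

\begin{de}
We write $p_{a/A}$ for the type in Theorem \ref{th:dec}, and $\Cb(a/A)$ for its canonical base. We write $a\ind_AB$ if $a\models p_{a/A}|\cl(AB)$. Sets are treated as tuples.
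\end{de}

By Lemma \ref{le:cl}(iii), $a\ind_AB$ holds as soon as $a$ realizes $p_{a/A}$ over $A\cup B\cup\Cb(a/A)$. By uniqueness, it is equivalent to $p_{a/AB}=p_{a/A}$. If $\tp(a/M)$ is a $*$-type over a model, then $p_{a/M}$ is its definable extension. So in that case we have the independence given by stationarization in \cite{SU19}.

\begin{theorem}\label{th:ind}
The relation $\ind$ is invariant and monotone, and has finite character. Moreover:
\begin{enumerate}
\item (Symmetry) $a\ind_Ab$ if and only if $b\ind_Aa$.
\item (Transitivity) If $A\subseteq B\subseteq C$, then $a\ind_AC$ if and only if $a\ind_AB$ and $a\ind_BC$.
\item (Extension) For all $a,A,B$ there is $a'\equiv_Aa$ with $a'\ind_AB$.
\item (Local character) If $a$ is finite, then $a\ind_{A_0}A$ for some $A_0\subseteq A$ with $|A_0|\le|T|$.
\item (Stationarity) If $a\equiv_{\cl(A)}a'$, $a\ind_AB$ and $a'\ind_AB$, then $a\equiv_{AB}a'$.
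\item (Closure) If $a\ind_AB$ and $B'\subseteq\cl(AB)$, then $a\ind_AB'$.
\item If $\tp(b/Aa)$ is finitely satisfiable in $A$, then $a\ind_Ab$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first sentence, (ii) and (v) follow from uniqueness and the remarks above. Clause (vi) follows from Lemma \ref{le:cl}(iii). For (i), apply Corollary \ref{co:gs}(ii) over $A\cup\Cb(a/A)\cup\Cb(b/A)$. For (iii), let $a'$ realize $p_{a/A}$ over $A\cup B\cup\Cb(a/A)$. For (iv), choose $A_0$ with $\Cb(a/A)\subseteq\cl(A_0)$.

For (vii), let $c=\Cb(a/A)$. Suppose that $\ph(a,b,e)\not\leftrightarrow d_\ph(b,e,c_\ph)$ for some $e$ in $Ac$. As $c\subseteq\dcl(Aa)$, this is a property of $b$ definable over $Aa$. It therefore holds of some $b'$ in $A$, contradicting $a\models p_{a/A}|\cl(A)$.
\end{proof}

Theorems \ref{th:gs}, \ref{th:dec} and \ref{th:ind} prove Theorem \ref{A} for theories stable over $P$. For the converse, which does not use Hypothesis \ref{hyp}, let $M\ls N$ be models and let $a\in N$. Then $\dcl(Ma)\cap\cl(M)\subseteq N\cap\cl(M)=M$. So the condition in Theorem \ref{A} implies that $\tp(a/M)$ is definable.

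\section{Stability of good systems}

Let $W$ be a nonempty finite family of finite sets, closed under subsets. A \emph{$W$-system} is a family $\mathbf M=\langle M_w:w\in W\rangle$ of models such that $M_v\subseteq M_w$ for $v\subseteq w$. For $U\subseteq W$ we put $M_U=\bigcup_{v\in U}M_v$, and we write
\[ M_{<w}=\bigcup_{v\subsetneq w}M_v,\qquad M_{\not\supseteq w}=\bigcup_{v\not\supseteq w}M_v. \]
Elementary extensions and subsystems refer to the structure on $M_W$ with a predicate for each $M_w$.

\begin{de}
\begin{enumerate}
\item The system $\mathbf M$ is \emph{good} if $M_\emptyset\ls M_W$, and $M_w\ind_{M_{<w}}M_{\not\supseteq w}$ for all $w\in W$.
\item It \emph{has retractions} if the following holds for every set $t$. Whenever $b_w\in M_w$ are finite tuples and $\models\ph(b_w:w\in W)$, there are $b'_w\in M_{w\cap t}$ such that $\models\ph(b'_w:w\in W)$, and $b'_w=b_w$ for $w\subseteq t$.
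\end{enumerate}
\end{de}

The restriction of a good system to a nonempty subfamily closed under subsets is good. Having retractions is a first order property of the system.

\begin{lem}\label{le:sub}
Let $\mathbf B$ be a $W$-system with retractions, and let $w\in W$.
\begin{enumerate}
\item $B_w\ind_{B_{<w}}B_{\not\supseteq w}$.
\item If $\mathbf A\prec\mathbf B$, then $A_W\ind_{A_V}B_V$ for every $V\subseteq W$.
\item If $\mathbf A\prec\mathbf B$, then $B_w\ind_{A_wB_{<w}}A_WB_{\not\supseteq w}$.
\end{enumerate}
\end{lem}

\begin{proof}
Retraction with $t=w$ shows that $\tp(B_{\not\supseteq w}/B_w)$ is finitely satisfiable in $B_{<w}$. Elementarity shows that $\tp(B_V/A_W)$ is finitely satisfiable in $A_V$. So (i) and (ii) follow from Theorem \ref{th:ind}(vii).

Since $A_w\subseteq B_w$, clause (i) gives $B_w\ind_{A_wB_{<w}}B_{\not\supseteq w}$. Clause (ii) for $V=\{w\}\cup\{v:v\not\supseteq w\}$ gives $B_w\ind_{A_wB_{\not\supseteq w}}A_W$. Now (iii) follows by transitivity.
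\end{proof}

A type $\tp(c/A)$ is \emph{locally isolated} if for every $\ph(x,y)$ it contains a formula that decides $\ph(x,b)$ for all $b\in A$. The following theorem is the main technical result of the paper.

\begin{theorem}\label{th:systems}
Let $\mathbf M$ be a good $W$-system.
\begin{enumerate}
\item $\mathbf M$ has retractions.
\item If $c$ is a finite tuple from $\cl(M_W)$ and $M_W\ls M_Wc$, then $\tp(c/M_W)$ is locally isolated.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove both clauses by induction on $|W|$. If $W=\{\emptyset\}$, then (i) is trivial and (ii) follows from Lemma \ref{le:cl}(ii). So assume that $|W|>1$.

\medskip
(i) Let $t$, $\ph$ and the tuples $b_w$ be given. We may assume that some maximal $w\in W$ is not contained in $t$. Put $U=W\setminus\{w\}$, $b=b_w$ and $m=\langle b_v:v\in U\rangle$, so that $\models\ph(b,m)$. Let $c=\Cb_\ph(p_{b/M_{<w}})$. By independence, $\models d_\ph(m,c)$.

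We have $c\in\dcl(M_W)\cap\cl(M_{<w})$, so the induction hypothesis (ii) applies to $c$ over $M_{<w}$. Take $\theta(u,e)\in\tp(c/M_{<w})$ deciding $d_\ph(y,u)$ for all $y$ in $M_{<w}$. We may assume that $\theta$ implies the formula $\eta(u)$ of Corollary \ref{co:gs}(i).

The formula $\theta(u,e)$ also decides $d_\ph(m,u)$. Otherwise a retraction of the $U$-system onto $w$ would fix $e$ and replace $m$ by an undecided tuple from $M_{<w}$. Thus
\[ \models\exists u\,\theta(u,e)\ \wedge\ \forall u\,\big(\theta(u,e)\to d_\ph(m,u)\wedge\eta(u)\big). \]
Retract the $U$-system onto $t$, obtaining $e',m'$ that satisfy the same formula. Since $e'$ lies in the model $M_{w\cap t}$, we can choose in this model a solution of $\theta(u,e')$, and witnesses $x_0,\dots,x_K$ for $\eta$. One of the $x_k$ satisfies $\ph(x,m')$, and we take it as $b'_w$.

\medskip
(ii) By (i) and Lemma \ref{le:sub}(i), elementary extensions of $\mathbf M$ are good. The conclusion passes down from an elementary extension of the structure with parameter $c$. So we may assume that this structure is $|T|^{++}$-saturated. By compactness it is then enough to show that $\tp(c/M_W)$ is implied by its restriction to a set of size at most $|T|^+$.

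Fix a maximal $t\in W$ and put $U=W\setminus\{t\}$. Choose $\mathbf A\prec\mathbf M$, in the structure with parameter $c$, of size at most $|T|$ and with $c\in\cl(A_W)$. The type $\tp(cA_W/M_t)$ is a $*$-type. Let $p\in S_*(\cC)$ be its definable extension. By elementarity, $\Cb(p)\subseteq A_t$.

We construct in $M_t$ a Morley sequence $\langle c^kA^k_W:k<|T|^+\rangle$ of $p$ over $A_t$ such that
\[ A^k_w\subseteq M_{w\cap t}\quad\text{for all }w\in W. \]
At step $k$ we must realize the type of $cA_W$ over $A_t$ and the earlier terms, subject to these constraints. Given one formula $\psi(c,a,b)$ of that type, with $a$ in $A_W$ and $b$ in $M_t$, retract $\exists x\,\psi(x,a,b)$ onto $t$ and choose a witness in $M_t$. Saturation then gives the next term. Put
\[ S=A_t\cup\{c^k:k<|T|^+\}. \]

\medskip
\emph{Claim 1.} $\tp(c/M_US)\vdash\tp(c/M_W)$.

\smallskip
Let $c'\equiv_{M_US}c$. Let $y\in M_t$ and $z\in M_U$ be finite tuples, and let $\ph$ be a formula. We must show that $\ph(c,y,z)\leftrightarrow\ph(c',y,z)$.

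Choose $\mathbf B$ of size at most $|T|$ with $\mathbf A\prec\mathbf B\prec\mathbf M$, $y\in B_t$ and $z\in B_U$. Put $E=A_t\cup B_{<t}$. Note that $E$ is contained both in $M_t$ and in $M_US$. By Lemma \ref{le:sub}(iii), $y\ind_EA_WB_U$. Both $c$ and $c'$ lie in $\cl(A_W)$, because $A_W\subseteq M_US$. So the definition of $p_{y/E}$ provides a formula $\delta$ and an element $e\in\cl(E)$ with
\begin{equation}\label{eq:delta}
\ph(c,y,z)\leftrightarrow\delta(c,z,e),\qquad \ph(c',y,z)\leftrightarrow\delta(c',z,e).
\end{equation}

It suffices to find $k$ and $z^*\in M_U$ such that
\begin{equation}\label{eq:copy}
c^kz^*\equiv_{\cl(E)}cz.
\end{equation}
Indeed, let $D$ be a $P$-bounded formula over $E$ satisfied by $e$. All its solutions are in $\cl(E)$, so $c$ satisfies
\[ \forall u\,\big(D(u)\to[\delta(x,z,u)\leftrightarrow\delta(c^k,z^*,u)]\big). \]
This formula is over $M_US$, so $c'$ satisfies it too. Taking $u=e$ and using (\ref{eq:delta}) gives the claim.

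To obtain (\ref{eq:copy}), let $g=\Cb(cz/E)$. Then $g\subseteq\cl(M_t)\cap\dcl(M_Wc)$, so $g\subseteq M_t$ by Lemma \ref{le:cl}(ii). In particular $cA_W\models p|Eg$. There are at most $|T|$ formulas over $Eg$, so by Theorem \ref{th:gs} some $c^kA^k_W$ also realizes $p|Eg$. Let $f$ be the elementary map that fixes $Eg$ and sends $cA_W$ to $c^kA^k_W$.

We extend $f$ to the models $B_v$ with $v\not\subseteq t$, one at a time in order of increasing $|v|$. We keep the domain of size at most $|T|$ and the range inside $M_t$, and we arrange that
\[ f(B_v)\subseteq M_{v\cap t}. \]
For $v\subsetneq t$ this already holds, as $f$ is the identity on $B_v$.

At stage $v$, put $H_v=A_v\cup B_{<v}$. Then $f$ is defined on $H_v$, and $f(H_v)\subseteq M_{v\cap t}$. Let $q=p_{B_v/H_v}$ and $h_v=\Cb(q)\subseteq\cl(H_v)$. Using the saturation of $M_t$, extend $f$ to $h_v$ with values in $M_t$. These values lie in $\cl(M_{v\cap t})$, and hence in $M_{v\cap t}$ by Lemma \ref{le:cl}(ii).

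The domain $Y$ of $f$ now consists of $E$, $g$, $c$, $A_W$, $h_v$, and the $B_{v'}$ and $h_{v'}$ from earlier stages. As $v\not\subseteq t$, and $v\not\subseteq v'$ for each earlier $v'$, we have $Y\subseteq\cl(A_WB_{\not\supseteq v})$. So $B_v\models q|Y$ by Lemma \ref{le:sub}(iii). The conjugate of $q$ with canonical base $f(h_v)$ is finitely satisfiable in $M_{v\cap t}$, by Corollary \ref{co:gs}(i). By saturation, its restriction to $f(Y)$ is realized in $M_{v\cap t}$. We send $B_v$ to such a realization, which completes stage $v$.

At the end, put $z^*=f(z)$. Since $t$ is maximal, $v\cap t\in U$ for all $v\in U$, and so $z^*\in M_U$. The tuples $cz$ and $c^kz^*$ both realize $p_{cz/E}|Eg$. Now (\ref{eq:copy}) follows from Lemma \ref{le:cl}(iii), and Claim 1 is proved.

\medskip
\emph{Claim 2.} There is $F\subseteq M_U$ with $|F|\le|T|^+$ and $\tp(c/FS)\vdash\tp(c/M_US)$.

\smallskip
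Let $s$ enumerate $cS$, and put $r=p_{s/M_U}$ and $e=\Cb(r)$. Then $e\subseteq\cl(M_U)$ and $M_U\ls M_Ue$. By the induction hypothesis, each finite part of $e$ has a locally isolated type over $M_U$. So there is $F\subseteq M_U$ of size at most $|T|^+$ such that
\[ A_U\subseteq F,\qquad e\subseteq\cl(F),\qquad \tp(e/F)\vdash\tp(e/M_U). \]
Then $r=p_{s/F}$, so $s\ind_FM_U$. Also $c\in\cl(FS)$.

Let $\sigma$ be an automorphism fixing $FS$. Since $S\ind_FM_U$ and $\sigma c\in\cl(FS)$, symmetry and closure give $\sigma s\ind_FM_U$. Thus $\sigma s$ realizes $\sigma r$ over $M_U\cup\sigma e$, while $s$ realizes $r$ over $M_U\cup e$. By the choice of $F$, we have $\sigma e\equiv_{M_U}e$. It follows that $\sigma s\equiv_{M_U}s$, that is, $\sigma c\equiv_{M_US}c$. This proves Claim 2.

\medskip
Together the claims give $\tp(c/FS)\vdash\tp(c/M_W)$, as required.
\end{proof}

It now follows from Lemma \ref{le:sub}(i) that elementary subsystems and elementary extensions of good systems are good.

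\begin{co}\label{co:stable}
If $\mathbf M$ is a good system, then every $*$-type over $M_W$ is defined by formulas of $T$ over $M_W$. Moreover, $M_W$ is stable in the sense of \cite{SU19}.
\end{co}

\begin{proof}
Let $M_W\ls M_Wb$, and let $c=\Cb_\ph(p_{b/M_W})$. Take $\theta(u)\in\tp(c/M_W)$ deciding $d_\ph(y,u)$ for all $y$ in $M_W$. Then $\forall u(\theta(u)\to d_\ph(y,u))$ defines $\tp_\ph(b/M_W)$.

Now let $A\equiv M_W$ and $A\ls Ab$. By the Keisler--Shelah theorem, some ultrapower of $A$ is isomorphic to an ultrapower of $M_W$, which is the union of a good system. The corresponding ultrapower of $\tp(b/A)$ is a $*$-type, and hence is definable. By elementarity, $\tp(b/A)$ is definable in the structure $A$. So there are at most $|A|^{|T|}$ such types.
\end{proof}

\section{Main consequences: amalgamation and two-cardinal models}

Let $\cP^-(n)$ be the family of proper subsets of $n=\{0,\dots,n-1\}$, where $n\ge1$.

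\begin{lem}\label{le:step}
Let $\mathbf M$ be a good $W$-system and let $\mathbf M'\prec\mathbf M$. Let $N'$ be a model with $M'_W\ls N'$ and $N'\ind_{M'_W}M_W$.
\begin{enumerate}
\item $M_W\ls M_WN'$.
\item Suppose that $W=\cP^-(n)$ and that $M'_\emptyset,M_\emptyset$ have the same $P$-part. Then
\[ K_w=M'_w,\qquad K_{w\cup\{n\}}=M_w\quad(w\in W),\qquad K_n=N' \]
defines a good $\cP^-(n+1)$-system.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $e=\Cb(N'/M'_W)$ and let $c$ be a finite part of $e$. By Theorem \ref{th:systems}, $\tp(c/M'_W)$ is locally isolated. By elementarity, the same formulas locally isolate $\tp(c/M_W)$.

A locally isolated type over a complete set is a $*$-type. Indeed, suppose that $\psi(c,m,z)$ has a solution in $P$, where $m\in M_W$, and let $\theta(x)$ decide all instances of $\psi$ over $M_W$. The formula $\exists x(\theta(x)\wedge\psi(x,m,z))$ has a solution $z$ in $P^{M_W}$, and this $z$ satisfies $\psi(c,m,z)$.

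So $M_W\ls M_We$. By independence and Lemma \ref{le:cl}(iii), $M_We\ls M_WeN'$.

(ii) The condition on $P$ follows from (i). Independence at the index $n$ is assumed. At an index $w\in W$ we need $M'_w\ind_{M'_{<w}}M_{\not\supseteq w}$. This follows by transitivity from the goodness of $\mathbf M'$ and from $M'_W\ind_{M'_{\not\supseteq w}}M_{\not\supseteq w}$, which is Lemma \ref{le:sub}(ii). At an index $w\cup\{n\}$ we need $M_w\ind_{M'_wM_{<w}}N'M_{\not\supseteq w}$. This follows by transitivity from Lemma \ref{le:sub}(iii) and from $M_w\ind_{M'_WM_{\not\supseteq w}}N'$, which is a consequence of our assumption on $N'$.
\end{proof}

\begin{theorem}\label{th:exist}\underline{(Stable amalgamation in all dimensions).}
Let $\lam\ge|T|$, let $W=\cP^-(n)$, and let $\mathbf M$ be a good $W$-system. Assume that $M_\emptyset$ is $\lam$-compact in $P$ and that $|P^{M_\emptyset}|\le\lam^+$. Then there is a model $N$ with $M_W\ls N$ and $|N|\le|M_W|+\lam^+$.
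\end{theorem}

\begin{proof}
We argue by induction on $\kappa=|M_W|+\lam^+$, for all $n$ at once. We construct increasing continuous chains of systems $\mathbf M^\alpha\prec\mathbf M$ and of models $N_\alpha$, for $\alpha<\kappa$, such that the $\mathbf M^\alpha$ exhaust $\mathbf M$ and
\[ M^\alpha_W\ls N_\alpha,\qquad N_\alpha\ind_{M^\alpha_W}M_W. \]
The union of the $N_\alpha$ is then the required model. These conditions are preserved at limit stages, by finite character.

At a successor stage it is enough to find $\mathbf M^{\alpha+1}$ and a model $N'\supseteq N_\alpha$ with $M^{\alpha+1}_W\ls N'$. For we can then move $N'$ over $N_\alpha M^{\alpha+1}_W$ so that it is independent from $M_W$ over this set. As $N_\alpha\ind_{M^{\alpha+1}_W}M_W$, transitivity gives $N'\ind_{M^{\alpha+1}_W}M_W$, and we put $N_{\alpha+1}=N'$. The initial stage is the same, with the empty set in place of $N_\alpha$.

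\emph{Case 1: $\kappa=\lam^+$.} We keep $|N_\alpha|\le\lam$. Let $A=M_W\cup N_\alpha$. By Lemma \ref{le:step}(i), $M_\emptyset\ls A$. So every tuple from $A$ realizes a $*$-type over $M_\emptyset$, and by Lemma \ref{le:cl}(iii) every formula over $A$ agrees on $P$ with a formula over $M_\emptyset$. Hence $A$ is $\lam$-compact in $P$.

Apply Lemma \ref{le:omit}(i) to $A$, with predicates for the $M_w$. Take for $A_0$ the set $N_\alpha$ together with the next element in a fixed enumeration of $M_W$. We obtain $A_1\prec A$ and a model $N'$ of size at most $\lam$ with $A_1\ls N'$. Put $M^{\alpha+1}_w=A_1\cap M_w$.

\emph{Case 2: $\kappa>\lam^+$.} Fix the chain $\mathbf M^\alpha$ in advance, with $P^{M_\emptyset}\subseteq M^0_\emptyset$ and $|M^\alpha_W|\le|\alpha|+\lam^+$. We keep $|N_\alpha|\le|\alpha|+\lam^+$. Each $M^\alpha_\emptyset$ is $\lam$-compact in $P$, being a submodel of $M_\emptyset$ with the same $P$-part. At the initial stage, apply the induction hypothesis to $\mathbf M^0$. At a successor stage, Lemma \ref{le:step}(ii) shows that $N_\alpha\cup M^{\alpha+1}_W$ is the union of a good $\cP^-(n+1)$-system. Its size is less than $\kappa$, so the induction hypothesis gives $N'$.
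\end{proof}

\noindent{\em Proof of Theorem \ref{B}:}
By extension, we may assume that $M_1\ind_{M_0}M_2$. The type $\tp(M_1/M_0)$ is a $*$-type, so $\Cb(M_1/M_0)\subseteq M_0$. By Lemma \ref{le:cl}(iii), $M_2\ls M_1M_2$. Hence $M_0,M_1,M_2$ form a good $\cP^-(2)$-system, and Theorem \ref{th:exist} applies.
\hspace*{\fill}$\rule{1.2ex}{1.4ex}$

\begin{co}\label{co:two}
Let $T$ be countable and stable over $P$, with $P$ infinite. Suppose that some model has a proper elementary extension with the same $P$-part. Then for all $\kappa\ge\mu\ge\aleph_0$ there is a model $N$ with $|N|=\kappa$ and $|P^N|=\mu$.
\end{co}

\begin{proof}
Take countable models $M_0\ls M_1$ with $M_0\ne M_1$. Build a continuous chain $N_\alpha$, starting from $M_0$, in which $N_{\alpha+1}$ is an amalgam of $N_\alpha$ and $M_1$ over $M_0$ given by Theorem \ref{B}. By independence the copy of $M_1$ is not contained in $N_\alpha$, so the chain is strictly increasing. Thus $T$ has arbitrarily large models with countable $P$-part. By Vaught's theorem on cardinals far apart \cite[Section 7.2]{CK}, a countable theory with such models has models of every type $(\kappa,\mu)$.
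\end{proof}

\section{The bound on $P$ cannot be improved}

We now prove Theorem \ref{C}. The theory will assert that certain pairs of extensions of modules can be combined into a single module with a three-step filtration (an \emph{extension panach\'ee}, in Grothendieck's terminology). This is always possible if one of the two extensions splits. In this section $A,B,C$ denote modules.

\subsection*{The predicate}

Let $\theta$ be an infinite cardinal, and let $R$ be the free Boolean ring with unit on generators $e_i$, $i<\theta$. Consider the projective modules
\[ F=\bigoplus_iRe_i,\qquad G=\bigoplus_{i<j}Re_ie_j, \]
and denote the generators of the summands by $[i]$ and $[ij]=[ji]$. Define $\varepsilon:F\to R$ and $\partial:G\to F$ by
\[ \varepsilon[i]=e_i,\qquad\partial[ij]=e_ie_j([i]+[j]). \]
Localizing at the kernel of a homomorphism $h:R\to\mathbb F_2$ gives the augmented chain complex of the complete graph on $\{i:h(e_i)=1\}$. So $\operatorname{im}\partial=\ker\varepsilon$. With $A=\operatorname{im}\varepsilon$, $B=\ker\varepsilon$ and $C=\ker\partial$, we have exact sequences
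\[ 0\to B\to F\to A\to0,\qquad 0\to C\to G\to B\to0. \]

Let $T_0$ be the theory of the ring $R$ with the three modules $A,B,C$. It does not depend on $\theta$: each element involves finitely many generators, and bijections between finite sets of generators give a back-and-forth system.

A Boolean ring is von Neumann regular, so a finitely generated submodule of a projective module is a direct summand. In particular, all finitely generated submodules of $A$ and of $B$ are projective. This is a first order property: the relations among any $n$ elements form the kernel of an idempotent $n\times n$ matrix. So it holds in every model of $T_0$. Consequently, in any such model, if $A_0\subseteq A_1$ are finitely generated submodules of $A$, then $A_0$ has a projective complement in $A_1$. The same holds for $B$.

\subsection*{The theory}

A model of $T$ consists of the following, presented in a finite relational language:
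\begin{itemize}
\item a model $(R,A,B,C)$ of $T_0$, which is its $P$-part;
\item two infinite sets $I$ and $J$, whose elements we call \emph{indices};
\item for $s\in I$ and $t\in J$, $R$-modules $Y_s$, $Z_t$, $X_{st}$, given as the fibres of maps to $I$, $J$ and $I\times J$, with exact sequences
\begin{gather*}
0\to B\to Y_s\to A\to0,\qquad 0\to C\to Z_t\to B\to0,\\
0\to Z_t\to X_{st}\to A\to0;
\end{gather*}
\item linear maps $X_{st}\to Y_s$ that induce the identity on $A$ and restrict to the given maps $Z_t\to B$.
\end{itemize}
The maps $X_{st}\to Y_s$ are necessarily onto.

A \emph{frame} consists of finitely many indices, finitely generated submodules $A_0\subseteq A$ and $B_0\subseteq B$, and, for the chosen indices, linear sections
\[ \sigma_s:A_0\to Y_s,\qquad\tau_t:B_0\to Z_t,\qquad\rho_{st}:A_0\to X_{st}, \]
where $\rho_{st}$ lifts $\sigma_s$. A frame is coded by a finite tuple, and being such a code is a first order condition. The frame \emph{covers} $P$, its own indices, and the elements
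\[ \sigma_s(a)+b',\qquad\tau_t(b)+c,\qquad\rho_{st}(a)+\tau_t(b)+c, \]
where $a\in A_0$, $b\in B_0$, $b'\in B$ and $c\in C$. These \emph{coordinates} are unique.

By projectivity, a frame can be extended to any further indices and to any larger finitely generated submodules. The maps $\sigma_s$ and $\tau_t$ can be extended independently of each other, and each $\rho_{st}$ can be extended afterwards. In particular, any given element is covered by some extension.

Take two frames, in models with the same $P$-part, with the same $A_0,B_0$ and with a matching between their indices. Matching the elements with equal coordinates gives a partial isomorphism that fixes $P$. By the previous paragraph these maps form a back-and-forth system. Therefore:
\begin{equation}\label{eq:frames}
\text{tuples with the same coordinates have the same type over the $P$-part.}
\end{equation}

\begin{lem}
$T$ is complete, $P$ is stably embedded with induced theory $T_0$, and $T$ is stable over $P$. If $M\subseteq N$ are models of $T$ with the same $P$-part, then $M\prec N$.
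\end{lem}

\begin{proof}
Two models have ultrapowers with isomorphic $P$-parts, and the isomorphism can be chosen to match two given finite tuples with the same $T_0$-type. So (\ref{eq:frames}) shows that $T$ is complete and induces no further structure on $P$. It also gives the last assertion, since a frame in $M$ is a frame in $N$.

Let $b$ be covered by a frame. For $z$ in $P$, the formula $\ph(b,z)$ holds if and only if there is a frame with the same modules and numbers of indices, in which the tuple $b'$ with the coordinates of $b$ satisfies $\ph(b',z)$. This condition has its parameters in $P$. So $P$ is stably embedded.

Now let $M\ls N$ and $b\in N$. By exactness, the fibres over indices from $M$ are the same in $M$ and in $N$. Cover $b$ by a frame $f$, and let $f_0$ be its restriction to the indices in $M$. Then $f_0$ is a frame in $M$.

Given a finite tuple $m\in M$, consider frames $f'\supseteq f_0$ in $M$ that have the same modules and numbers of indices as $f$, and whose additional indices are not among those involved in $m$. Such frames exist. Any such $f'$ and the frame $f$ have extensions that cover $m$ and agree on the indices of $f_0$ and $m$. By (\ref{eq:frames}), $\ph(b,m)$ is equivalent to $\ph(b',m)$, where $b'$ has the same coordinates in $f'$ as $b$ has in $f$. Quantifying over $f'$ gives a definition of $\tp_\ph(b/M)$ with parameters in $M$.
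\end{proof}

\subsection*{The failure of amalgamation}

Let $\lam$ be regular and let $\theta=\lam^{++}$. For $k<\theta$, let $G_k$ be the set of elements of $G$ whose coordinates at all the summands $[kl]$ are zero. Each element of $G$ lies in all but finitely many of the $G_k$. Form the structure consisting of $R,A,B,C,F,G$, the two exact sequences, and predicates for the $G_k$.

We pass to an elementary extension, denoted by a star. If $\lam=\aleph_0$, it is the structure itself. Otherwise it is the union of a continuous chain of length $\lam$, in which step $\alpha$ is an ultrapower by a regular ultrafilter on $|\alpha|+\aleph_0$. Let $Q=(R^*,A^*,B^*,C^*)$. Then:
\begin{itemize}
\item $Q$ is $\lam$-compact. For $\lam>\aleph_0$ this holds because a regular ultrapower on $\mu$ realizes every type of size $\mu$ over the given structure.
\item $|Q|\le\theta^{<\lam}=\lam^{++}+\lam^{<\lam}$.
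\item Each element of $G^*$ lies in all but fewer than $\lam$ of the $G^*_k$. Indeed, by induction, an element of stage $\alpha$ misses at most $|\alpha|+\aleph_0$ of them.
\end{itemize}

Let $M_0$ be the model with $P$-part $Q$, countably infinite $I$ and $J$, and split modules
\[ Y_s=A^*\oplus B^*,\qquad Z_t=B^*\oplus C^*,\qquad X_{st}=A^*\oplus B^*\oplus C^*. \]
Obtain $M_1$ by adding one index $s_1$ to $I$, with $Y_{s_1}=F^*$ and $X_{s_1t}=F^*\oplus C^*$. Obtain $M_2$ by adding one index $t_2$ to $J$, with $Z_{t_2}=G^*$ and $X_{st_2}=A^*\oplus G^*$. With the natural maps, these are models of $T$. By the lemma, $M_0\prec M_1,M_2$, and $M_0$ is $\lam$-compact in $P$.

Suppose that $M_1$ and $M_2$ embed over $M_0$ in a model with $P$-part $Q$. By exactness, in that model we still have $Y_{s_1}=F^*$ and $Z_{t_2}=G^*$. For $i<\theta$ choose $x_i\in X_{s_1t_2}$ mapping to $[i]\in F^*$. For $i\ne j$ put
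\[ g_{ij}=e_ie_j(x_i+x_j). \]
This element maps to $0$ in $A^*$, so it lies in $G^*$. For distinct $i,j,k$ we have
\begin{equation}\label{eq:cocycle}
\partial g_{ij}=e_ie_j([i]+[j]),\qquad e_ie_je_k(g_{ij}+g_{jk}+g_{ik})=0.
\end{equation}

The sets $E(i,j)=\{k<\theta:g_{ij}\notin G^*_k\}$ have size less than $\lam$. Choose $k\in[\lam^+,\lam^{++})$ outside all $E(i,j)$ with $i,j<\lam^+$. Next choose $j\in[\lam,\lam^+)$ outside all $E(i,k)$ with $i<\lam$. Finally choose $i<\lam$ outside $E(j,k)$. Then
\[ g_{ij}\in G^*_k,\qquad g_{ik}\in G^*_j,\qquad g_{jk}\in G^*_i. \]

By elementarity, the original module $G$ contains three elements with these properties that satisfy (\ref{eq:cocycle}) for the three pairs from $\{i,j,k\}$. We denote them by the same letters. Localize at the homomorphism $h:R\to\mathbb F_2$ that sends $e_i,e_j,e_k$ to $1$ and the other generators to $0$. Then $G$ becomes the vector space with basis $[ij],[jk],[ik]$. The element $g_{ij}$ becomes a multiple of $[ij]$ with boundary $[i]+[j]$, and hence equals $[ij]$. The same applies to $g_{jk}$ and $g_{ik}$. So (\ref{eq:cocycle}) gives $[ij]+[jk]+[ik]=0$, a contradiction. This proves Theorem \ref{C}.

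\end{document}
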